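\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsfonts,amsmath,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{Majority Bootstrap Percolation on All Expanders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In majority bootstrap percolation a vertex becomes infected, and stays so, once half of its neighbours are infected. We show that on every sparse $d$-regular graph whose nontrivial eigenvalues have absolute value at most $(2-\eps)\sqrt{d\log d}$, a random initial set starts to percolate at density
$$\frac12-\frac12\sqrt{\frac{\log d+2-\log 2\pi+o(1)}{d}}.$$
Nothing is assumed about local structure, the number of vertices may be arbitrarily large, and the constant $2$ in the eigenvalue condition is best possible. The result extends to dense graphs and to $G(n,p)$. For every eigenvalue bound $\lambda=o(d)$ we also find, asymptotically, how far from $1/2$ and how close to $1/2$ the threshold can be.
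\end{abstract}

\maketitle

\section{Introduction}

Bootstrap percolation was introduced by Chalupa, Leath and Reich \cite{CLR}. Some vertices of a graph are infected at the outset, and a healthy vertex catches the infection once enough of its neighbours have it. Under the majority rule, ``enough'' means at least half. The basic problem is to find how dense a random initial set must be for the infection to reach every vertex.

Balogh, Bollob\'as and Morris \cite{BBM} proved that on the $d$-dimensional hypercube the critical density is
\begin{equation}\label{universal}
\frac12-\left(\frac12+o(1)\right)\sqrt{\frac{\log d}{d}},
\end{equation}
and they bounded the next term. Holmgren, Ju\v{s}kevi\v{c}ius and Kettle \cite{HJK} found the same two terms on the random graph $G(n,p)$, with an error of order $\log\log\log d/\sqrt{d\log d}$. See also Stef\'ansson and Vallier \cite{SV}. Since these graphs have very little in common, one wants to know which graphs obey \eqref{universal}, and why.

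Collares, Erde, Geisler and Kang \cite{CEGK1,CEGK2} proved \eqref{universal} for graphs that have something like a local coordinate system and at most $\exp(d^{3/2-o(1)})$ vertices, and asked how far this universality extends. Some restriction is needed, because in a large enough graph a rare local configuration can start an infection that never stops. Koval and Peres \cite{KP} have determined how this lowers the threshold on very large tori.

For expanders, Balogh, Peres and Pete \cite{BPP} bounded critical densities in terms of isoperimetry, and Coja-Oghlan, Feige, Krivelevich and Reichman \cite{CFKR} studied the smallest percolating sets. Mossel, Neeman and Tamuz \cite{MNT} and Zehmakan \cite{Zeh} applied the expander mixing lemma to the reversible majority rule. These arguments do not locate the threshold on the scale of \cite{BBM,HJK}.

In this paper we prove that a single eigenvalue bound forces \eqref{universal}, together with its exact next term, on graphs of any size. We also find the point at which such a bound stops being sufficient.

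\section{Main Results}

Let $G$ be a graph on $[n]$ with adjacency matrix $A$, and let $J$ be the all-ones matrix. We call $G$ an \emph{$(n,d,\lambda)$-graph} if the matrix
$$W=A-pJ,\qquad p=d/n,$$
has operator norm at most $\lambda$. For $d$-regular graphs this is the usual definition, but we do not require regularity unless we say so.

The initial set $I_0$ is chosen uniformly among the subsets of $[n]$ of size $m=qn$. Put
$$I_{t+1}=I_t\cup\{v:|\Gamma(v)\cap I_t|\ge \deg(v)/2\},\qquad I=\bigcup_t I_t,$$
where $\Gamma(v)$ is the neighbourhood of $v$. The process \emph{percolates} if $I=[n]$.

Throughout, $\eps>0$ is fixed and $d\le(1-\eps)n$. All limits, including the phrase \emph{with high probability}, refer to an arbitrary sequence of graphs with $d\to\infty$. We write
$$D=\frac{d}{1-p},\qquad \gamma=\frac12-q>0,\qquad z=2\gamma\sqrt D,$$
so that $m=\frac n2-\frac n2\cdot\frac{z}{\sqrt D}$.

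\begin{thm}\label{main}
Let $G$ be an $(n,d,\lambda)$-graph, and let $z_*^2=\log D+2-\log2\pi$.
\begin{enumerate}
\item[(i)] If $\lambda\le(2-\eps)\sqrt{d(1-p)\log d}$ and $z^2\ge z_*^2+\eps$, then with high probability $|I|<n/2$.
\item[(ii)] If $\lambda\le d^{3/4-\eps}$, all degrees are at least $3\lambda$, and $z^2\le z_*^2-\eps$, then with high probability the process percolates.
\end{enumerate}
\end{thm}

So all non-bipartite Ramanujan graphs, all Paley graphs, and more generally all regular graphs with $\lambda=O(\sqrt d)$ have the same threshold $z_*$ to this precision. The next theorem covers larger values of $\lambda$.

\begin{thm}\label{range}
Let $G$ be a $d$-regular $(n,d,\lambda)$-graph with $\lambda\le d$.
\begin{enumerate}
\item[(i)] With high probability $|I|<n/2$ if
$$\gamma\ge(1+\eps)\max\left\{\frac12\sqrt{\frac{\log D}{D}},\ \frac{\lambda}{4d-2\lambda}\right\}.$$
\item[(ii)] With high probability the process percolates if $\lambda=o(d)$ and
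$$\gamma\le(1-\eps)\min\left\{\frac12\sqrt{\frac{\log D}{D}},\ \sqrt{\frac{\log (d/\lambda)}{D}}\right\}.$$
\end{enumerate}
\end{thm}

The first term in each bracket is sharp by Theorem~\ref{main}. The second terms are sharp as well.

\begin{thm}\label{sharp}
Let $\lambda=\lambda(d)$.
\begin{enumerate}
\item[(i)] If $\sqrt{d\log d}\le\lambda\le d/3$, there are $d$-regular $(n,d,\lambda)$-graphs with $d=o(n)$ on which the process percolates with high probability whenever $\gamma\le(1-\eps)\lambda/(4d-2\lambda)$.
\item[(ii)] If $d^{3/4}\le\lambda=o(d)$, there are regular $(n,(1+o(1))d,(1+o(1))\lambda)$-graphs on which $I=I_0$ with high probability whenever $\gamma\ge(1+\eps)\sqrt{\log(d/\lambda)/D}$.
\end{enumerate}
\end{thm}

In particular, neither the constant $2$ nor the exponent $3/4$ in Theorem~\ref{main} can be increased. For fixed $0<\theta\le1/3$, the lowest critical density of a regular graph with $\lambda=\theta d$ is $(1-\theta)/(2-\theta)+o(1)$. The same function, of a different parameter, describes the tori in \cite{KP}.

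\begin{cor}\label{gnp}
Suppose that $np\ge(1+\eps)\log n$ and $p\le1-\eps$. Let $D=np/(1-p)$ and, for a constant $x$, let
$$m=\frac n2-\frac n2\sqrt{\frac{\log D}{D}}+(x+o(1))\frac{n}{\sqrt{D\log D}}.$$
The probability of percolation on $G(n,p)$ tends to $1$ if $x>-(2-\log2\pi)/4$, and to $0$ if $x<-(2-\log2\pi)/4$.
\end{cor}

\begin{proof}
With high probability $\|A-\EE A\|=O(\sqrt{np})$, by \cite[Theorem 5.2]{LR}. By Chernoff's bound, with high probability every degree is at least $c(\eps)np$. Thus both parts of Theorem~\ref{main} apply with $d=np$. Finally, $z^2=\log D-4x+o(1)$.
\end{proof}

In this range of $p$, the critical coefficient of $n\log\log\log D/\sqrt{D\log D}$, shown in \cite{HJK} to lie in $[0,1/2]$, is therefore $0$.

\begin{rem}
If $d\log d=o(n)$, Theorem~\ref{main} also holds when the vertices are infected independently with probability $q$, since the fluctuations of $|I_0|$ then change $z^2$ by $o(1)$. Our results do not cover the hypercube, for which $\lambda=d$, or graphs of bounded degree, or the case $p\to1$.
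\end{rem}

We now fix the notation for the proofs. We may assume that $\eps$ is small. The constants $c,C>0$ may depend on fixed parameters such as $\eps$. Let $\phi$ and $\overline\Phi$ be the standard normal density and upper tail, and put
$$\ell=\log d,\quad s=\tfrac12\sqrt{d(1-p)},\quad M=\gamma d=zs,$$
$$\kappa=\frac sz,\quad k_0=\frac\kappa p,\quad a=\sqrt D\,\phi(z).$$
Note that $ak_0=n\phi(z)/(2z)$, and that $a=1/e$ when $z=z_*$.

The vertices of $I\setminus I_0$ are called \emph{new}. The \emph{deficit} of a vertex $v$ is
$$Y_v=\deg(v)/2-|\Gamma(v)\cap I_0|.$$
A vertex outside $I_0$ becomes infected once it has $Y_v$ new neighbours. For a set $S$, write $\deg_S(v)=|\Gamma(v)\cap S|$. Then
\begin{equation}\label{mix}
(W\one_S)_v=\deg_S(v)-p|S|,\qquad \|W\one_S\|^2\le\lambda^2|S|.
\end{equation}

Call $v$ \emph{good} if $|\deg(v)-d|\le d/\ell^2$, and \emph{bad} otherwise. The probability of percolation, and that of $|I|\ge n/2$, increase with $m$. In proving Theorem~\ref{main} we may therefore take $z^2=z_*^2\pm\eps+o(1)$. Hence we assume throughout that
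\begin{equation}\label{H}
G\text{ is regular,\quad or\quad}\lambda\le d^{3/4-\eps}\text{ and }z^2=\ell+O(1).
\end{equation}
By \eqref{mix} with $S=[n]$, there are at most $nd^{-1/2-\eps}$ bad vertices. The column of $W$ at a good vertex has squared norm $(4+o(1))s^2$, so $\lambda\ge s$.

The value of $z_*$ comes from a fixed point calculation of the kind used for trees and random graphs \cite{CLR,BP,JLTV}. A set of $yk_0$ new vertices gives a typical vertex $y\kappa$ new neighbours. About $ae^yk_0$ healthy vertices have deficit at most $y\kappa$. The equation $y=ae^y$ has a solution exactly when $a\le1/e$.

The difficulty is that the set $S$ of new vertices depends on the deficits. The vertices with unusually many neighbours in $S$ could be just those of low deficit, and \eqref{mix} is too weak to exclude this. We exclude it for all $S$ at once, by showing that the large entries of $W\one_S$ are determined by a small sample of $S$.

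The upper and lower bounds are proved in Sections~\ref{upper} and~\ref{lower}, and Theorem~\ref{sharp} in Section~\ref{examples}. The estimates that they use are proved separately in Section~\ref{ineq}.

\section{Upper Bound}\label{upper}

We first show that a moderately large outbreak infects everything.

\begin{lem}\label{finish}
Suppose that $z\to\infty$, that $\lambda=o(d)$, and that all degrees are at least $3\lambda$. Let $k$ be an integer with $pk\ge4M$ and $k\gg\lambda^2n/d^2$. Then with high probability either there are fewer than $k$ new vertices or the process percolates.
\end{lem}

\begin{proof}
By Lemma~\ref{tails} and Chebyshev's inequality, $\PP(Y_v>2M)=o(1)$ for good $v$. So with high probability only $o(n)$ vertices have deficit greater than $2M$.

Let $S$ be a set of $k$ new vertices. By \eqref{mix}, at most $4\lambda^2k/(pk)^2=o(n)$ vertices have $\deg_S(v)<pk/2$. Hence the set $U=[n]\setminus I$ has size $xn$ with $x=o(1)$.

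Suppose that $U\ne\emptyset$, and let $d_U$ be the average of $\deg(v)$ over $U$. Every vertex of $U$ has more than half of its neighbours in $U$, so
$$d_U|U|<2\langle\one_U,A\one_U\rangle\le2(dx+\lambda)|U|.$$
In particular $d_U=o(d)$. On the other hand, $(d_U-d)|U|=\langle\one_U,W\one_{[n]}\rangle$ gives $d_U\ge d-\lambda/\sqrt x$. It follows that $x\le(1+o(1))\lambda^2/d^2$, and so $d_U\le(2+o(1))\lambda$. This contradicts the assumption on the degrees.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{range}(ii)]
By monotonicity we may take
$$z=(1-\eps)\min\left\{\sqrt{\log D},\,2\sqrt{\log(d/\lambda)}\right\}+o(1).$$
Then $z\to\infty$, and for every fixed $C$ we have $z^Ce^{z^2/2}=o(d^2/\lambda^2)$ and $z^Ce^{z^2/2}=o(\sqrt d)$. By Proposition~\ref{count} with $y=0$, with high probability at least $k=\lfloor n\phi(z)/(3z)\rfloor$ vertices are infected in the first step. The two estimates give $k\gg\lambda^2n/d^2$ and $pk\gg M$, so Lemma~\ref{finish} applies.
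\end{proof}

Near $z_*$ the first step is too small for this argument, and we have to follow the growth of the outbreak.

\begin{lem}\label{step}
Suppose that $\lambda\le d^{3/4-\eps}$ and $z^2=\ell+O(1)$. Fix $0<\eta<1$ and let $L=6\log z$. With high probability the following holds for all $y\in[\eta,L]$: if there are at least $yk_0$ new vertices, then there are at least $(1-\eta)ae^{y-\eta}k_0$.
\end{lem}

\begin{proof}
Here $a=\Theta(1)$ and $k_0=\Theta(n/\sqrt{d\ell})$. We apply Proposition~\ref{typical} with
$$k=(L+1)k_0,\quad \tau=h=\eta\kappa,\quad u=L\kappa,\quad r=d^{-1/2+\eps},\quad t^2=k_0/\ell.$$
Condition \eqref{rcond} holds, and by \eqref{second} we may take $\rho=\ell^Cd^{-1/2}$. The bound on $\lambda$ gives
$$\frac{\rho\lambda^2k}{\tau^2}\le \ell^Cd^{-2\eps}k_0=o(k_0),\qquad
\frac{t^2h^2}{\lambda^2}\ge \ell^{-C}d^{-1/2+2\eps}k_0\gg rk\ell\gg1.$$
There are only $o(k_0)$ bad vertices. So with high probability, for every $S$ with $|S|\le k$, only $o(k_0)$ vertices satisfy both $Y_v\le L\kappa$ and $|(W\one_S)_v|\ge\eta\kappa$.

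Let $S$ be a set of $\lceil yk_0\rceil$ new vertices. By Proposition~\ref{count}, there are $(1+o(1))ae^{y-\eta}k_0$ vertices outside $I_0$ with $Y_v\le(y-\eta)\kappa$. All but $o(k_0)$ of them have $\deg_S(v)\ge p|S|-\eta\kappa\ge Y_v$, and so they become infected.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(ii)]
We have $a=e^{\eps/2-1}+o(1)$. Choose $\eta<1/3$ so that $(1-2\eta)e^{\eps/2-\eta}\ge1+e\eta$. As $e^{y-1}\ge\max\{y,1/e\}$ for $y\ge0$, for large $d$ we have
$$(1-\eta)ae^{y-\eta}\ge(1+e\eta)e^{y-1}\ge y+\eta.$$
By Proposition~\ref{count}, with high probability the first step gives at least $k_0/3$ new vertices. Repeated use of Lemma~\ref{step} raises this to $Lk_0$. One more use, with $y=L$, raises it to $z^5k_0$. Now Lemma~\ref{finish} applies with $k=\lceil z^4k_0\rceil$, for which $pk\ge z^2M$.
\end{proof}

\section{Lower Bound}\label{lower}

We shall show that an outbreak can reach size $k$ only if about $k$ healthy vertices have deficit little more than $pk$.

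\begin{prop}\label{barrier}
Fix $0<\beta<1/2$, and suppose that
\begin{equation}\label{slack}
z\ge\sqrt\ell/2\qquad\text{and}\qquad(1-q)\lambda/2\le(1-2\beta)M.
\end{equation}
Let $k$ be an integer and $\tau$ a number such that $pk$ and $\tau$ are both $\Theta(M/\ell)$. Then with high probability either there are fewer than $k$ new vertices, or
$$|\{v\notin I_0:Y_v\le pk+\tau\}|\ge(1-o(1))k.$$
\end{prop}

\begin{proof}
Note that $\lambda\le4M$ and $k\ge cn/(\ell\sqrt d)$, so there are $o(k)$ bad vertices. Apply Proposition~\ref{typical} with
$$u=(1-\beta)M,\qquad h=\beta M/2,\qquad r=d^{-1/4},\qquad t^2=k/\ell.$$
Condition \eqref{rcond} holds. For good $v$ we have $\EE Y_v-(u+h)\ge\beta M/3$, so by \eqref{bern} we may take $\rho=d^{-c}$. Also $\lambda^2/\tau^2=O(\ell^2)$ and $t^2h^2/\lambda^2\ge ck/\ell\gg rk\ell$. Thus with high probability
\begin{equation}\label{few}
|\{v:Y_v\le(1-\beta)M,\ |(W\one_X)_v|\ge\tau\}|=o(k)\quad\text{for all }|X|\le k.
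\end{equation}
We may also assume the conclusion of Proposition~\ref{healthy}.

Suppose that there are at least $k$ new vertices. List them in order of infection time, and let $S$ consist of the first $k$. Each $v\in S$ has at least $Y_v$ neighbours earlier in the list. Split $S$ into
$$T=\{v\in S:Y_v>(1-\beta)M\}\qquad\text{and}\qquad U=S\setminus T.$$
Let $e(T)$ be the number of edges inside $T$, and $e(T,U)$ the number between $T$ and $U$. Summing over $T$, and counting each edge at its later end, gives
\begin{equation}\label{order}
(1-\beta)M|T|\le e(T)+e(T,U).
\end{equation}

Since $pk^2=o(Mk)$, Proposition~\ref{healthy} and \eqref{slack} give
$$e(T)=\tfrac12\langle\one_T,W\one_T\rangle+\tfrac12p|T|^2\le(1-2\beta)M|T|+o(Mk).$$
By \eqref{few}, the set $U'$ of vertices $v\in U$ with $|(W\one_T)_v|\ge\tau$ has size $o(k)$. Therefore
$$e(T,U)=\langle\one_U,W\one_T\rangle+p|T||U|\le\tau k+\lambda\sqrt{k|U'|}+pk^2=o(Mk).$$
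Substituting these bounds into \eqref{order} shows that $|T|=o(k)$.

Finally, if $v\in U$ and $Y_v>pk+\tau$, then $(W\one_S)_v\ge Y_v-pk>\tau$. By \eqref{few} there are $o(k)$ such vertices. All the other vertices of $U$ lie outside $I_0$ and have deficit at most $pk+\tau$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(i)]
We have $a=e^{-1-\eps/2}+o(1)$, $q=1/2-o(1)$ and $\lambda\le(4-2\eps+o(1))M$. So \eqref{slack} holds for a small $\beta$. Take $k=\lfloor k_0\rfloor$ and $\tau=\eps\kappa/4$, and note that $\kappa=M/z^2=\Theta(M/\ell)$.

By Proposition~\ref{count}, with high probability the number of vertices outside $I_0$ with deficit at most $pk+\tau$ is at most
$$(1+o(1))ae^{1+\eps/4}k_0=(e^{-\eps/4}+o(1))k.$$
By Proposition~\ref{barrier} there are fewer than $k$ new vertices. As $k=o(\gamma n)$, we have $|I|<n/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{range}(i)]
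The function $f(x)=x/(1/2+x)$ is increasing, and it takes the value $\lambda/(2d)$ at $\gamma_0=\lambda/(4d-2\lambda)\le1/2$. Hence
$$\frac{M}{(1-q)d}=f(\gamma)\ge f((1+\eps)\gamma_0)\ge\frac{1+\eps}{1+\eps/2}\cdot\frac{\lambda}{2d}.$$
Also $z\ge(1+\eps)\sqrt\ell$, so \eqref{slack} holds for a small $\beta$.

Take $k=\lfloor\gamma n/\ell\rfloor$ and $\tau=M/\ell$. By \eqref{bern}, $\PP(Y_v\le2M/\ell)\le d^{-1/2-\eps}$ for every $v$. By Markov's inequality, with high probability only $o(k)$ vertices have deficit at most $pk+\tau$. Proposition~\ref{barrier} now gives $|I|<m+k<n/2$.
\end{proof}

\section{Extremal Examples}\label{examples}

Our first example hides a thickened torus inside an expander. Mitsche, P\'erez-Gim\'enez and Pra{\l}at \cite{MPP} also combined a torus with random edges to obtain low thresholds.

\begin{proof}[Proof of Theorem~\ref{sharp}(i)]
Fix a small $\eta=\eta(\eps)>0$ and an integer $R\ge1/\eta$. Put
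$$\mathcal B=\{-R,\dots,R\}^2\setminus\{0\},\quad b=4R^2,\quad K=\left\lfloor\frac{\lambda-3\sqrt d}{|\mathcal B|}\right\rfloor.$$
Let $N$ be a multiple of $2b$ that is sufficiently large in terms of $d$. Replace each point of $\mathbb Z_N^2$ by a \emph{class} of $K$ vertices. Join two classes completely when their points differ by an element of $\mathcal B$. The resulting graph has $n=KN^2$ vertices and is regular of degree $\Delta=K|\mathcal B|=(1-o(1))\lambda$.

By Friedman's theorem \cite{Fr}, for all large even $n$ there is a $(d-\Delta)$-regular graph on $n$ vertices whose nontrivial eigenvalues have absolute value at most $3\sqrt d$. Two graphs on $n$ vertices can be placed edge-disjointly if the product of their maximum degrees is less than $n/2$ \cite{SS}. Let $G$ be such a union of our two graphs. It is a $d$-regular $(n,d,\lambda)$-graph.

Let $\gamma_0=\lambda/(4d-2\lambda)$. Expose first a uniformly random subset $I_0'\subset I_0$ of density $q'=1/2-\gamma'$, where $\gamma'=(1-\eps/2+o(1))\gamma_0$. In this proof, deficits refer to $I'_0$, and $M'=\gamma'd$. A calculation with the function $f$ above gives
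$$c\lambda\le M'\le(1-\eps/4+o(1))(1-q')\lambda/2.$$

Call a class \emph{sound} if at least $(1-q'-\eta)K$ of its vertices lie outside $I'_0$ and have deficit at most $(1+\eta)M'$. Call it \emph{active} if at least $(1-q'-\eta)K$ of its vertices lie in $I\setminus I'_0$. For small $\eta$ we have
$$(1/2-\eta)(1-q'-\eta)\Delta\ge(1+\eta)M'.$$
So a sound class is active if at least $(1/2-\eta)|\mathcal B|$ of its neighbouring classes are.

\smallskip
\emph{Discs grow.} Let $x\in\mathbb Z^2$ have Euclidean norm $|x|\ge b$. At most $2R$ vectors $e\in\mathcal B$ satisfy $|x\cdot e|\le|x|/4$. For every other $e$ we have $|x\cdot e|>|e|^2/2$, so one of $x\pm e$ is strictly closer to the origin than $x$. Thus at least $(1/2-\eta)|\mathcal B|$ neighbours of $x$ are closer to the origin.

Call a point of $b\mathbb Z_N^2$ a \emph{centre}. A centre is \emph{fine} if all classes within distance $2b$ of it are sound. If the disc of radius $b$ about a fine centre is active, then by induction on the distance so is the disc of radius $2b$. This contains the discs of radius $b$ about the four adjacent centres.

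\smallskip
\emph{Fine centres percolate.} An unsound class either has fewer than $(1-q'-\eta/2)K$ vertices outside $I'_0$, or has more than $\eta K/2$ vertices with $Y_v>(1+\eta)M'$.

Fix $i$ classes. Applying Lemma~\ref{conc} to the number of their vertices in $I'_0$, we see that they are all of the first kind with probability at most $2e^{-ciK}$. For the second kind, consider
$$F=\Big(\sum_v(Y_v-M')_+^2\Big)^{1/2},$$
where the sum is over their $iK$ vertices. This function is convex and $\lambda$-Lipschitz, and $\EE F\le2s\sqrt{iK}$. If all $i$ classes are of the second kind, then $F\ge cM'\sqrt{iK}$. As $s=o(M')$ and $M'\ge c\lambda$, this too has probability at most $2e^{-ciK}$.

A class lies within distance $2b$ of at most $25$ centres. A union bound therefore gives some $\delta=o(1)$ such that, for every $j$, any $j$ given centres all fail to be fine with probability at most $\delta^j$.

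Regard the centres as a square grid of side $N/b$. Suppose that two given centres are not joined by a path of fine centres. Then some set of centres that are not fine, connected through sides and corners, meets every path between them (see \cite{Tim}). If this set has $j<N/b$ elements, its bounding box contains one of the two centres, because the complement of that box is connected. So the event has probability at most
$$2\sum_{j\ge1}(2j+1)^2(C\delta)^j+N^2\sum_{j\ge N/b}(C\delta)^j=o(1).$$
Hence with high probability one component of fine centres contains a proportion $1-o(1)$ of all centres.

\smallskip
\emph{The infection starts.} This component contains $\Omega(N^2)$ centres whose discs of radius $b$ are disjoint. Given $I'_0$, the set $I_0\setminus I_0'$ is a uniformly random subset of $[n]\setminus I'_0$, and its density is bounded below in terms of $d$. As $N$ is large, Chebyshev's inequality shows that with high probability one of these discs lies entirely in $I_0$. That disc is active, and so are all the discs along the component.

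It follows that $U=[n]\setminus I$ has at most $2\eta n$ vertices. If $U$ were nonempty, then as in Lemma~\ref{finish} we would have $d/2<2\eta d+\lambda$. This is false for $\eta<1/12$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}(ii)]
Choose a prime $P\equiv1\pmod4$ with $P=(1+o(1))(d/\lambda)^2$, and let $K=\lceil2d/P\rceil$, which tends to infinity. Replace each vertex of the Paley graph of order $P$ by $K$ independent vertices, and each edge by a complete bipartite graph. The result is regular of degree $K(P-1)/2=(1+o(1))d$. Its other eigenvalues are $0$ and $K(-1\pm\sqrt P)/2$, which have absolute value at most $(1+o(1))\lambda$.

There are only $P$ different neighbourhoods, and $z^2\ge(2+3\eps)\log P$. By \eqref{bern}, the probability that some deficit is at most $0$ is at most $P\cdot P^{-1-\eps}=o(1)$.
\end{proof}

\section{Inequalities}\label{ineq}

Let $\xi=\one_{I_0}$. Since $A\xi=W\xi+pm\one_{[n]}$, the vector of deficits is a constant vector minus $W\xi$. We use this formula to regard it as an affine, $\lambda$-Lipschitz function of $\xi\in[0,1]^n$.

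The following consequence of Talagrand's inequality \cite{Tal} is the zero-one case of a result of Adamczak, Chafa\"{\i} and Wolff \cite[Theorem 3.1]{ACW}.

\begin{lem}\label{conc}
If $F:[0,1]^n\to\mathbb R$ is convex and $\Lambda$-Lipschitz in the Euclidean norm, then for all $t>0$,
$$\PP(|F(\xi)-\EE F(\xi)|\ge t)\le2\exp(-ct^2/\Lambda^2),$$
where $c>0$ is an absolute constant.
\end{lem}

We next record the tails of a single deficit.

\begin{lem}\label{tails}
Let $v$ be good. Then $\EE Y_v=(1+O(\ell^{-2}))M$ and $\operatorname{Var}Y_v\le\sigma^2$, where $\sigma^2=(1+C\ell^{-2})s^2$. With $\psi(t)=t^2/(2\sigma^2+t)$, for all $t\ge0$ we have
\begin{equation}\label{bern}
\PP(Y_v\le\EE Y_v-t)\le e^{-\psi(t)},\qquad \EE(\EE Y_v-t-Y_v)_+^2\le Cs^2e^{-\psi(t)}.
\end{equation}
If $z\to\infty$ and $z=O(\sqrt\ell)$, then uniformly for $|u|\le2s$ and $i\in\{0,1\}$,
\begin{align}
\EE(u-Y_v)_+^2&\le Cs^2e^{-z^2/2+u/\kappa},\label{second}\\
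\PP(Y_v\le u\mid\xi_v=i)&=(1+o(1))\overline\Phi(z-u/s).\label{cramer}
\end{align}
\end{lem}

\begin{proof}
The variable $|\Gamma(v)\cap I_0|$ is hypergeometric. It has mean $q\deg(v)$ and variance $q(1-q)\deg(v)(n-\deg(v))/(n-1)$. A hypergeometric variable is distributed as a sum of independent Bernoulli variables \cite{VM}, so the first bound in \eqref{bern} is Bernstein's inequality.

As $\psi$ is convex and $\psi(0)=0$, we have $\psi(t+x)\ge\psi(t)+\psi(x)$. The expectation in \eqref{bern} is therefore at most $e^{-\psi(t)}\int_0^\infty2xe^{-\psi(x)}\,dx$, which gives the second bound. For $z=O(\sqrt\ell)$ we have
$$\psi(\EE Y_v-u)=(z-u/s)^2/2+o(1)\ge z^2/2-u/\kappa+o(1),$$
which gives \eqref{second}.

For \eqref{cramer} we use Feller's form of Cram\'er's theorem \cite{Fel}. If $X$ is a sum of independent Bernoulli variables with variance $\sigma_X^2\to\infty$, then $\PP(X\ge\EE X+x\sigma_X)=(1+o(1))\overline\Phi(x)$ uniformly for $0\le x=o(\sigma_X^{1/3})$. Given $\xi_v$, our variable is still hypergeometric, with variance $(1+O(\ell^{-2}))s^2$. The relevant value of $x$ is $z-u/s+O(z/\ell^2+1/s)$. The error term changes $\overline\Phi(x)$ by a factor $1+o(1)$.
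\end{proof}

The deficits are dependent, but the number of low deficits is still concentrated. We prove this by expressing it through convex functions.

\begin{prop}\label{count}
Suppose that $z\to\infty$, that $z=O(\sqrt\ell)$, and that $z^C\lambda^2e^{z^2/2}=o(d^2)$ for every fixed $C$. Then with high probability, uniformly for $0\le y\le L=6\log z$,
$$|\{v\notin I_0:Y_v\le y\kappa\}|=(1+o(1))ae^yk_0.$$
\end{prop}

\begin{proof}
Put $\nu=ak_0=n\phi(z)/(2z)$. By \eqref{H} there are $o(\nu)$ bad vertices. Let $\widehat Y_v=Y_v+s\xi_v$, and let $N(u)$ be the number of good vertices with $\widehat Y_v\le u$. For $|u|\le(L+1)\kappa$, equation \eqref{cramer} gives
$$\PP(\xi_v=0,\widehat Y_v\le u)=(1+o(1))\frac\nu ne^{u/\kappa},\qquad
\PP(\xi_v=1,\widehat Y_v\le u)=O\Big(\frac\nu ne^{u/\kappa-z}\Big).$$
By Markov's inequality, with high probability the vertices of $I_0$ contribute only $o(\nu)$ to $N(L\kappa)$. It is therefore enough to estimate $N(u)$. Its mean is $(1+o(1))\nu e^{u/\kappa}$.

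Let $\tau=\kappa/z=s/z^2$, and define
$$Q(u)=\sum_{v\text{ good}}(u-\widehat Y_v)_+^2,\qquad
Z(u)=\frac{Q(u+2\tau)-2Q(u+\tau)+Q(u)}{2\tau^2}.$$
A vertex contributes $1$ to $Z(u)$ if $\widehat Y_v\le u$, contributes $0$ if $\widehat Y_v\ge u+2\tau$, and contributes a number in $[0,1]$ otherwise. Hence
\begin{equation}\label{sandwich}
N(u)\le Z(u)\le N(u+2\tau).
\end{equation}
In particular $\EE Z(u)=(1+o(1))\nu e^{u/\kappa}$.

The function $\sqrt{Q(u)}$ is convex and $2\lambda$-Lipschitz in $\xi$, so by Lemma~\ref{conc} it has variance $O(\lambda^2)$. By \eqref{second}, $\EE Q(u)\le Cs^2z^7\nu$. Any $X\ge0$ satisfies $\EE|X^2-\EE X^2|\le3(\operatorname{Var}X\cdot\EE X^2)^{1/2}$. Therefore
$$\frac{\EE|Z(u)-\EE Z(u)|}{\nu}\le\frac{Cz^8\lambda}{s\sqrt\nu}\le Cz^9\left(\frac{\lambda^2e^{z^2/2}}{d^2}\right)^{1/2},$$
where we used $n\ge d$. This is smaller than any fixed power of $1/z$.

By Markov's inequality, with high probability $|Z(u)-\EE Z(u)|\le\nu/z$ at all the $O(zL)$ multiples of $\tau$ in $[-3\tau,L\kappa+\tau]$. The result follows from \eqref{sandwich}, since $N$ is increasing and $\tau=o(\kappa)$.
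\end{proof}

We come to the main tool, which is deterministic. It uses sampling in the manner of Maurey's empirical method \cite{Pis} and of Sapozhenko's approximations of vertex sets \cite{Sap}. The parameters $k,\tau>0$ and $0<r<1$ will satisfy
\begin{equation}\label{rcond}
\frac{r\tau^2}{\tau+pk}\ge\ell^2\qquad\text{and}\qquad\frac n{d^2}\le rk\le\frac n2.
\end{equation}

\begin{prop}\label{approx}
Fix $0<\eta<1$ and assume \eqref{rcond}. For large $d$ there is a family $\mathcal G\subset\mathbb R^n$ with $\log|\mathcal G|\le Crk\ell$, each member of which has at most $9\lambda^2k/\tau^2$ nonzero entries, with the following property. For every $S$ with $|S|\le k$ there are $g\in\mathcal G$ and a set $E$ with $|E|\le n/d^2$ such that $y=W\one_S$ satisfies:
\begin{enumerate}
\item[(a)] $|g_v-y_v|\le\eta|y_v|$ whenever $g_v\ne0$;
\item[(b)] $|y_v|<\tau$ whenever $g_v=0$ and $v\notin E$.
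\end{enumerate}
\end{prop}

\begin{proof}
Form $X\subset S$ by keeping each vertex independently with probability $r$, and let $\hat y=r^{-1}W\one_X$. The difference $\hat y_v-y_v$ is a sum of independent centred terms of absolute value at most $1/r$. Its variance is at most
$$\frac1r\sum_{u\in S}W_{vu}^2\le\frac{\deg_S(v)+p^2k}{r}\le\frac{|y_v|+2pk}{r}.$$
Let $E$ be the set of $v$ with $|\hat y_v-y_v|>\eta(\tau+|y_v|)/8$. By Bernstein's inequality,
$$\PP(v\in E)\le2\exp\left(-\frac{cr(\tau+|y_v|)^2}{\tau+|y_v|+pk}\right)\le2e^{-c\ell^2}\le d^{-3}.$$
By Markov's inequality there is a choice of $X$ with $|X|\le2rk$ and $|E|\le n/d^2$. Fix one.

Set $g_v=\hat y_v$ if $v\notin E$ and $|\hat y_v|\ge\tau/2$, and set $g_v=0$ otherwise. If $g_v\ne0$, then $|y_v|\ge\tau/3$. This gives (a), and by \eqref{mix} it bounds the support of $g$. If $v\notin E$ and $|y_v|\ge\tau$, then $|\hat y_v|\ge3\tau/4$, which gives (b).

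Let $\mathcal G$ consist of the vectors obtained in this way. Each is determined by the pair $(X,E)$. There are at most $(en/(2rk))^{4rk}\le e^{Crk\ell}$ such pairs.
\end{proof}

The family $\mathcal G$ is small enough for a union bound in Lemma~\ref{conc}. This shows that almost every vertex of low deficit has about the expected number of neighbours in $S$, even if $S$ is chosen after seeing $I_0$.

\begin{prop}\label{typical}
Assume \eqref{rcond}. Let $u\in\mathbb R$ and $h,\rho,t>0$, and suppose that $\EE(u+h-Y_v)_+^2\le\rho h^2$ for every good $v$. Then with probability at least
$$1-2\exp\left(Crk\ell-ct^2h^2/\lambda^2\right),$$
every $S$ with $|S|\le k$ satisfies
$$|\{v\text{ good}:Y_v\le u,\ |(W\one_S)_v|\ge\tau\}|\le\frac{18\rho\lambda^2k}{\tau^2}+2t^2+\frac n{d^2}.$$
\end{prop}

\begin{proof}
Take $\mathcal G$ from Proposition~\ref{approx} with $\eta=1/2$. For $g\in\mathcal G$, let $B$ be the set of good vertices in the support of $g$, and let
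$$F=\Big(\sum_{v\in B}(u+h-Y_v)_+^2\Big)^{1/2}.$$
This function is convex and $\lambda$-Lipschitz in $\xi$, and $\EE F\le h\sqrt{\rho|B|}$. By Lemma~\ref{conc} and a union bound, with the stated probability we have $F\le h(\sqrt{\rho|B|}+t)$ for every $g$. Then $B$ contains at most $F^2/h^2\le2\rho|B|+2t^2$ vertices with $Y_v\le u$. By (b), every good vertex with $|(W\one_S)_v|\ge\tau$ lies in $B\cup E$, for the $g$ and $E$ associated with $S$.
\end{proof}

Our last inequality improves the bound $\langle\one_T,W\one_T\rangle\le\lambda|T|$ by the factor $1-q$ when $T$ is initially healthy. This factor is the source of the sharp constants in Theorems~\ref{main}(i) and~\ref{range}(i).

\begin{prop}\label{healthy}
Suppose that $\lambda\le4M$ and $pk=\Theta(M/\ell)$. Then with high probability every $T\subset[n]\setminus I_0$ with $|T|\le k$ satisfies
$$\langle\one_T,W\one_T\rangle\le(1-q)\lambda|T|+o(Mk).$$
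\end{prop}

\begin{proof}
Fix $0<\eta<1/2$. Since $M\ge s/4$, we have $k\ge cn/(\ell\sqrt d)$, and \eqref{rcond} holds with $\tau=pk$ and $r=d^{-1/4}$. Take $\mathcal G$ from Proposition~\ref{approx}, so that $\log|\mathcal G|=o(k)$.

Consider a fixed unit vector $x$, and let $\Lambda=1/(\eta\sqrt k)$. The entries with $|x_v|>\Lambda$ have absolute values summing to at most $1/\Lambda=\eta\sqrt k$. The sum of $x_v^2(1-\xi_v)$ over the other entries is an affine, $\Lambda$-Lipschitz function of $\xi$ with mean at most $1-q$. By Lemma~\ref{conc}, it exceeds $1-q+\eta^2$ with probability at most $2\exp(-c\eta^6k)$. If it does not, then by Cauchy--Schwarz every $T$ as in the statement satisfies
\begin{equation}\label{half}
\sum_{v\in T}|x_v|\le w\|x\|,\qquad\text{where }w=\sqrt{(1-q)|T|}+2\eta\sqrt k.
\end{equation}
By homogeneity and a union bound, with high probability \eqref{half} holds for all the vectors $g$ and $Wg$ with $g\in\mathcal G$.

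Given $T$, let $y=W\one_T$, and take $g$ and $E$ from Proposition~\ref{approx}. By (a), and by \eqref{half} for $Wg$,
$$\|g\|^2\le(1+\eta)\langle g,y\rangle=(1+\eta)\langle Wg,\one_T\rangle\le(1+\eta)w\lambda\|g\|.$$
So $\|g\|\le(1+\eta)w\lambda$. By (a), (b), and \eqref{half} for $g$,
$$\langle\one_T,y\rangle\le\frac{w\|g\|}{1-\eta}+\tau k+\sqrt{|E|}\,\|y\|\le\frac{1+\eta}{1-\eta}\lambda w^2+o(Mk).$$
Since $w^2\le(1-q)|T|+8\eta k$, the right-hand side is at most $(1-q)\lambda|T|+(C\eta+o(1))Mk$ for an absolute constant $C$. The result follows because $\eta$ was arbitrary.
\end{proof}

\end{document}
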